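# Coming down from infinity without fluctuation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart, Li and Zhou found an integral test for a time-changed spectrally positive Lévy process to come down from infinity, and computed its mean entrance times. We give a short, self-contained proof. We start the Lévy process itself at infinity by laying independent unit descents end to end. One optional-stopping identity shows that the mean occupation density of this path is the scale function. The test, the process started from infinity and its mean entrance times all follow from this path. It also gives short proofs of their results on the speed of descent.

## 1. The theorem and earlier proofs

Let $Z$ be a non-constant Lévy process with no negative jumps, with $\mathbb E_x e^{-\lambda Z_t}=e^{-\lambda x+t\Psi(\lambda)}$ and
$$\Psi(\lambda)=\gamma\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\pi(dz).$$
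Here $\beta\ge0$ and $\int (z\wedge z^2)\,\pi(dz)<\infty$. We assume $\gamma\ge0$ throughout, so $\Psi>0$ on $(0,\infty)$. The *scale function* $W$ is the nondecreasing right-continuous function, zero on $(-\infty,0)$, such that
$$\int_0^\infty e^{-\lambda y}W(y)\,dy=\frac1{\Psi(\lambda)},\qquad\lambda>0.$$

Let $R$ be continuous and positive on $(0,\infty)$. Put
$$\tau_b=\inf\{s\ge0:Z_s<b\},\qquad \eta(s)=\int_0^{s\wedge\tau_0}\frac{dr}{R(Z_r)},\qquad X_t=Z_{\eta^{-1}(t)\wedge\tau_0},$$
where $\eta^{-1}$ is the right-continuous inverse. The process $X$ is strong Markov, being the time change of a strong Markov process by a continuous additive functional [12]. Its first passage time below $b>0$ is
$$T_b=\int_0^{\tau_b}\frac{ds}{R(Z_s)}.$$

Infinity is an *instantaneous entrance boundary* if $X$ does not explode and
$$\lim_{b\to\infty}\liminf_{x\to\infty}\mathbb P_x(T_b\le t)=1\quad\text{for all }t>0.\tag{E}$$
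We write $\mathbb P_\infty$ for the law of the càdlàg process on $[0,\infty]$ whose finite-dimensional distributions are the limits of those of $X$ under $\mathbb P_x$ as $x\to\infty$. This is the law given by the Feller extension used in [1, 2]. We prove its existence along with the theorem.

**Theorem 1** (Foucart–Li–Zhou [1, Theorem 3.1]). *Infinity is an instantaneous entrance boundary if and only if*
$$\int^\infty\frac{dx}{x\Psi(1/x)R(x)}<\infty.\tag{I}$$
*In that case $\mathbb P_\infty$ exists and, for every $b>0$,*
$$\mathbb E_\infty T_b=m(b):=\int_b^\infty\frac{W(y-b)}{R(y)}\,dy<\infty.$$

### Earlier proofs

Li [9] treated power functions $R$, and Döring and Kyprianou [10] treated stable $Z$. The general proof in [1] rests on four inputs:

1. the potential density of the killed Lévy process [8, Theorem 2.7], which comes from Wiener–Hopf theory;
2. the estimate $W(x)\asymp 1/(x\Psi(1/x))$ from [6], and the ratio limit $W(x+a)/W(x)\to1$;
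3. the Feller property of $X$, proved through continuity of time changes on path space [1, Appendix A];
4. the companion paper [2], which extends the semigroup to $[0,\infty]$, proves convergence of moments, and relates (E) to mean passage times.

Two later approaches cover wider classes of processes. Noba and Yamato [4, 5] classify the boundary for general processes without negative jumps, using scale functions built from excursion measures. Baguley, Döring and Shi [3] allow jumps of both signs. They use stationary overshoots, processes conditioned to stay positive and criteria for perpetual integrals, and they recover (I) by quoting the estimate in item 2.

### What is new

The contribution is the proof in Section 2, which quotes none of inputs 1–4. Its tools are optional stopping, the strong Markov property, uniqueness of Laplace transforms and Markov's inequality. The killed potential density, the ratio limit, the Feller property, the semigroup extension and the convergence of moments are not needed at all. The estimate on $W$ reduces to Markov's inequality for one probability density.

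Two ideas are borrowed. Time-changing a Lévy process indexed by $\mathbb R$ goes back to Bertoin and Savov [7] and is used in [3]. They build that process by duality, whereas here concatenation suffices. The geometric tail bound in Step 4 is classical and also appears in [2].

Section 3 is not needed for Theorem 1. It derives the other main results of [1] from the same construction.

## 2. Proof of Theorem 1

### Step 1. Optional stopping

Fix $\lambda>0$ and $x\ge0$. By independence of increments,
$$e^{-\lambda Z_t-t\Psi(\lambda)}\qquad\text{and}\qquad e^{-\lambda Z_t}-\Psi(\lambda)\int_0^te^{-\lambda Z_s}\,ds$$
are $\mathbb P_x$-martingales. As there are no negative jumps, $Z\ge0$ up to time $\tau_0$, and $Z_{\tau_0}=0$ if $\tau_0<\infty$.

Stop both martingales at $\tau_0\wedge t$ and let $t\to\infty$. The first gives $\mathbb E_xe^{-\Psi(\lambda)\tau_0}=e^{-\lambda x}$. Letting $\lambda\downarrow0$ shows that $\tau_0<\infty$ a.s. In particular $X$ has bounded paths and does not explode. The second then gives
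$$\mathbb E_x\int_0^{\tau_0}e^{-\lambda Z_s}\,ds=\frac{1-e^{-\lambda x}}{\Psi(\lambda)}.\tag{1}$$

### Step 2. The Lévy process started from infinity

Take independent paths $\omega_n$, $n\in\mathbb Z$, where $\omega_n$ is $Z$ started at $n+1$ and run until $\tau_n$. Thus $\omega_n$ stays in $[n,\infty)$ and ends at $n$. Lay them end to end in the order $\dots,\omega_1,\omega_0,\omega_{-1},\dots$, with $\omega_0$ ending at time $0$. Their durations are i.i.d., positive and finite, so we obtain a path $(Y_s)_{s\in\mathbb R}$ with $Y_s\to\infty$ as $s\to-\infty$.

Let $\sigma_x=\inf\{s:Y_s<x\}$, so that $\sigma_x\downarrow-\infty$ as $x\uparrow\infty$. For every $x$,
$$(Y_{\sigma_x+s})_{s\ge0}\text{ is a copy of $Z$ started at $x$, independent of }(Y_{\sigma_x-s})_{s\ge0}.\tag{2}$$
Indeed, take an integer $n>x$. By the strong Markov property, $\omega_{n-1},\omega_{n-2},\dots$ form a copy of $Z$ started at $n$, independent of the earlier pieces. Now apply the strong Markov property to this copy at $\tau_x$.

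By (1), (2) and monotone convergence, for every $b$,
$$\mathbb E\int_{-\infty}^{\sigma_b}e^{-\lambda(Y_s-b)}\,ds=\lim_{x\to\infty}\frac{1-e^{-\lambda(x-b)}}{\Psi(\lambda)}=\frac1{\Psi(\lambda)}.$$
So the mean occupation measure of $Y-b$ before $\sigma_b$ has the same Laplace transform as $W(y)\,dy$. The two measures are therefore equal:
$$\mathbb E\int_{-\infty}^{\sigma_b}f(Y_s)\,ds=\int_b^\infty f(y)W(y-b)\,dy\qquad\text{for Borel }f\ge0.\tag{3}$$
In particular, for $b>0$, the variable
$$A_b:=\int_{-\infty}^{\sigma_b}\frac{ds}{R(Y_s)}\qquad\text{satisfies}\qquad\mathbb EA_b=m(b)\in(0,\infty].\tag{4}$$

### Step 3. For each $b>0$, $m(b)<\infty$ if and only if (I) holds

Put $h(x)=1/(x\Psi(1/x))$. The function
$$\frac{\Psi(\lambda)}{\lambda^2}=\frac\gamma\lambda+\beta+\int_0^\infty\pi(dz)\int_0^z(z-u)e^{-\lambda u}\,du$$
is nonincreasing. Hence $h(x)/x$ is nonincreasing, and $\Psi'(\lambda)/\Psi(\lambda)\le2/\lambda$.

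Take $\lambda=1/x$. The probability density $p(y)=\Psi(\lambda)e^{-\lambda y}W(y)$ has mean $\Psi'(\lambda)/\Psi(\lambda)\le2x$. Monotonicity of $W$ and Markov's inequality give
$$1\ge\int_x^\infty p(y)\,dy\ge\frac{W(x)}{e\,h(x)},\qquad\quad\frac12\le\int_0^{4x}p(y)\,dy\le\frac{W(4x)}{h(x)}.$$
For $y\ge5b$ it follows that
$$\frac{h(y)}{10}\le\frac{h(y/5)}2\le W(4y/5)\le W(y-b)\le e\,h(y).$$
Since $W(y-b)/R(y)$ is bounded on $[b,5b]$, the claim follows.

### Step 4. The criterion

For $x\ge b>0$, (2) shows that $\int_{\sigma_x}^{\sigma_b}ds/R(Y_s)$ has the law of $T_b$ under $\mathbb P_x$. Therefore
$$\mathbb P_x(T_b>t)\uparrow\mathbb P(A_b>t)\qquad\text{as }x\uparrow\infty.\tag{5}$$
So (E) says exactly that $A_b\to0$ in probability as $b\to\infty$.

If (I) holds, then $A_1<\infty$ a.s. by (4) and Step 3. Thus $A_b$ is the tail of a convergent integral, and $A_b\to0$ a.s.

Conversely, if (E) holds, choose $b$ with $\mathbb P(A_b>1)\le\frac12$. By (5), $\mathbb P_x(T_b>1)\le\frac12$ for all $x\ge b$. The Markov property at integer times gives $\mathbb P_x(T_b>n)\le2^{-n}$. By (4) and (5), $m(b)\le\sum_{n\ge0}2^{-n}=2$, and Step 3 gives (I).

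### Step 5. The process started from infinity

Assume (I) and apply the time change to $Y$:
$$C(s)=\int_{-\infty}^{s\wedge\sigma_0}\frac{dr}{R(Y_r)},\qquad X^*_0=\infty,\qquad X^*_t=Y_{C^{-1}(t)\wedge\sigma_0}\quad(t>0).$$
This process is càdlàg in $[0,\infty]$ and finite for $t>0$. Its first passage time below $b$ is $C(\sigma_b)=A_b$.

By (2), $(X^*_{A_x+t})_{t\ge0}$ has the law of $X$ under $\mathbb P_x$. Since $A_x\downarrow0$, right-continuity gives $X^*_{A_x+t}\to X^*_t$ for every $t$. Hence $\mathbb P_\infty$ exists and is the law of $X^*$. By (4) and Step 3,
$$\mathbb E_\infty T_b=\mathbb EA_b=m(b)<\infty\qquad\text{for all }b>0.\qquad\blacksquare$$

### Two remarks

*The existence of $W$ need not be assumed.* Let $U$ be the mean occupation measure in Step 2. Its Laplace transform is $1/\Psi$, so it does not depend on $b$. For $a\ge0$ we have $\sigma_a\le\sigma_0$, and hence $U(B)\le U(B+a)$ for Borel $B$. The finite monotone function $y\mapsto U((-\infty,y])$ is therefore midpoint convex, hence convex. Its right derivative is $W$.

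*The process $X^*$ is strong Markov.* Let $\tau$ be a stopping time. On $\{\tau>A_x\}$, use the strong Markov property of $X^*_{A_x+\cdot}$, which by (2) is independent of the earlier path. These events increase to $\{\tau>0\}$. At time $0$, the property is Kolmogorov's zero–one law for the pieces $\omega_n$.

## 3. The speed of descent

We realise $\mathbb P_\infty$ by $X=X^*$, so that $T_b=A_b$. We use the following standard facts [11, Chapter 1] about a function $f$ that is regularly varying at infinity with index $q$.

- The convergence $f(ax)/f(x)\to a^q$ is locally uniform in $a>0$.
- For $\delta>0$ and large $x$, $f(ax)/f(x)\le2a^{q+\delta}$ for all $a\ge1$ (Potter's bound).
- If $q<-1$, then $\int_x^\infty f$ is finite and regularly varying with index $q+1$.
- If $q<0$ and $f$ is decreasing, then $f^{-1}$ is regularly varying at $0$ with index $1/q$.

We also use Karamata's Tauberian theorem: a nonnegative monotone function whose Laplace transform is regularly varying at $0$ with index $-\alpha<0$ is regularly varying at infinity with index $\alpha-1$.

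### 3.1 The subcritical case

Let $\gamma>0$. Then $h(x)\to1/\gamma$, so (I) says that $\varphi(b)=\gamma^{-1}\int_b^\infty dy/R(y)$ is finite. Consider two conditions.

**(H)** For every $r>1$, $\liminf_{x\to\infty}\varphi(x)/\varphi(rx)>1$.

**(M)** For every $\varepsilon>0$ there is $a_0>1$ such that, for each $a\in(1,a_0)$, we have $R(x)\le(1+\varepsilon)R(y)$ whenever $x$ is large enough and $y/x$ is close enough to $a$.

**Theorem 2.** *If $\gamma>0$ and (I), (H), (M) hold, then $X_t/\varphi^{-1}(t)\to1$ as $t\downarrow0$, $\mathbb P_\infty$-a.s.*

The speed is also studied through a two-sided process in [3], and we claim no priority for that idea.

*Proof.* We first show that $Y_{-s}\sim\gamma s$ a.s. as $s\to\infty$. Let $D_n$ be the duration of $\omega_n$ and $H_n=\sup\omega_n-n$. These pairs are i.i.d. Differentiating $\mathbb Ee^{-\Psi(\lambda)D_0}=e^{-\lambda}$ at $0$ gives $\mathbb ED_0=1/\gamma$.

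A descent to $0$ from $z\ge y$ contains $\lfloor y\rfloor$ unit descents. By the law of large numbers, for large $y$ it lasts longer than $y/(2\gamma)$ with probability at least $\frac12$. The strong Markov property at the first passage above $y$ then gives
$$\mathbb P(H_0>y)\le2\,\mathbb P\big(D_0>y/(2\gamma)\big).$$
So $\mathbb EH_0<\infty$ and $H_n/n\to0$ a.s. Together with $D_0+\dots+D_n\sim n/\gamma$, this proves $Y_{-s}\sim\gamma s$.

Put $y(v)=Y_{-v/\gamma}$ and $t(v)=C(-v/\gamma)$. Then
$$X_{t(v)}=y(v)\sim v,\qquad t(v)=\frac1\gamma\int_v^\infty\frac{du}{R(y(u))}.$$
Fix $r>1$. By (H), choose $c>1$ with $\varphi(x)\ge c\,\varphi(rx)$ for large $x$. Choose $\varepsilon>0$ and then $a\in(1,a_0\wedge r)$ with $a(1+\varepsilon)\le c$. By (M), for large $u$,
$$R(u/a)/(1+\varepsilon)\le R(y(u))\le(1+\varepsilon)R(au).$$
Integrating the reciprocals gives, for large $v$,
$$\varphi(r^2v)\le\varphi(av)/c\le t(v)\le c\,\varphi(v/a)\le\varphi(v/r^2).$$
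As $r>1$ is arbitrary, $\varphi^{-1}(t(v))\sim v\sim X_{t(v)}$. Since $t(v)$ decreases continuously to $0$, the theorem follows. $\blacksquare$

Theorem 2 contains the three subcritical results of [1].

- **[1, Theorem 3.3]** gives convergence in probability under conditions $\mathbb H_1,\mathbb H_2,\mathbb H_3$. Condition $\mathbb H_2$ is (H). Condition $\mathbb H_3$ provides, for each $\varepsilon>0$, a $\rho>0$ such that $R(x)\le(1+\varepsilon)R(x+\rho z)$ for all large $z$ and all $x\ge z$. Taking $z=(y-x)/\rho$ gives (M) with $a_0=1+\rho$. So $\mathbb H_1$ is unnecessary and the convergence is almost sure.
- **[1, Theorem 3.4]** concerns regularly varying $R$ of index $\theta>1$. Uniform convergence gives (M). Also $\varphi$ has index $1-\theta$, so (H) holds and $\varphi^{-1}$ has index $-1/(\theta-1)$. The further assumptions made there on $\Psi$ and $R$ are unnecessary.
- **[1, Proposition 3.7]** concerns rates that satisfy $\log R(x)\sim\theta x$ with $\theta>0$. Then (M) holds and $\log\varphi(x)\sim-\theta x$. So (H) holds, and $\varphi^{-1}(t)\sim\theta^{-1}\log(1/t)$ is slowly varying.

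### 3.2 The critical case

Let $\underline X_t=\inf_{s\le t}X_s$. Since there are no negative jumps,
$$\{\underline X_t<b\}=\{T_b<t\}.\tag{6}$$
Under (I), dominated convergence and (4) show that $m$ is continuous and strictly decreasing to $0$.

**Theorem 3** ([1, Proposition 3.7 and Theorem 3.6]). *Let $\gamma=0$. In each of the following cases (I) holds, and the limits are taken under $\mathbb P_\infty$ as $t\downarrow0$.*

*(a) If $\log R(x)\sim\theta x$ with $\theta>0$, then $m^{-1}(t)\sim\theta^{-1}\log(1/t)$ and $\underline X_t/m^{-1}(t)\to1$ in probability.*

*(b) Suppose $\Psi(\lambda)\sim c\lambda^\alpha$ at $0$, with $c>0$ and $\alpha\in(1,2]$, and $R$ is regularly varying with index $\theta>\alpha$. Then $m^{-1}$ is regularly varying with index $-1/(\theta-\alpha)$, and $\limsup X_t/\underline X_t=\infty$ a.s. Moreover $\underline X_t/m^{-1}(t)\to S^{1/(\theta-\alpha)}$ in law, where $S>0$ satisfies*
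$$\frac1{\mathbb Ee^{-sS}}=F(s):=\sum_{n\ge0}\Big(\frac s{c_1}\Big)^nc_1\cdots c_n,\qquad c_n=\frac{\Gamma(n\theta-n\alpha)}{\Gamma(n\theta-(n-1)\alpha)}.$$

*Proof of (a).* Fix $\varepsilon\in(0,\theta)$. For large $b$, the definition of $W$ places $m(b)$ between the two numbers $e^{-(\theta\pm\varepsilon)b}/\Psi(\theta\pm\varepsilon)$. So (I) holds and $\log m(b)\sim-\theta b$. For large $b$ we also have
$$T_b\ge e^{-(\theta+\varepsilon)b}\int_{\sigma_{b+1}}^{\sigma_b}e^{-(\theta+\varepsilon)(Y_s-b)}\,ds.$$
The integral is positive and its law does not depend on $b$. With Markov's inequality for the upper bound, we get $b^{-1}\log T_b\to-\theta$ in probability. Now apply (6) with $b=(1\pm\delta)\theta^{-1}\log(1/t)$ for small $\delta>0$.

*Proof of (b).* The function $h/R$ has index $\alpha-1-\theta<-1$, so (I) holds. Define
$$Kf(b)=\int_b^\infty\frac{W(y-b)f(y)}{R(y)}\,dy=\mathbb E_\infty\int_0^{T_b}f(X_t)\,dt,$$
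where the second equality is (3).

Let $u(b)=1/\mathbb E_\infty e^{-\lambda T_b}$. By (2), $\mathbb E_ye^{-\lambda T_b}=u(y)/u(b)$ for $y\ge b$. Take expectations in
$$1-e^{-\lambda T_b}=\lambda\int_0^{T_b}e^{-\lambda(T_b-t)}\,dt$$
and use the Markov property at $t$. This gives $u=1+\lambda Ku$, the Volterra equation familiar from [1, 4, 13]. If $f\ge0$ is nonincreasing, then so is $Kf$, and $Kf\le mf$. Iterating, we get
$$u(b)=\sum_{n\ge0}\lambda^nK^n1(b)\quad\text{if }\lambda m(b)<1,\qquad\text{and}\qquad K^n1\le m^n.\tag{7}$$

By the Tauberian theorem, $W$ has index $\alpha-1$. Suppose $f$ has index $-q$, where $q=(n-1)(\theta-\alpha)$. Substituting $y=b(1+v)$ gives
$$\frac{Kf(b)}{bW(b)f(b)/R(b)}\longrightarrow\int_0^\infty v^{\alpha-1}(1+v)^{-\theta-q}\,dv=\Gamma(\alpha)c_n.$$
Dominated convergence applies by $W(bv)\le W(b(1+v))$ and Potter's bound for $Wf/R$. By induction, $K^n1$ has index $-n(\theta-\alpha)$ and
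$$K^n1(b)/m(b)^n\to c_1\cdots c_n/c_1^n.$$
In particular $m=K1$ has index $\alpha-\theta$, which gives the index of $m^{-1}$.

By (7), $\mathbb E_\infty e^{-sT_b/m(b)}\to1/F(s)$ for $0\le s<1$. The variables $T_b/m(b)$ have mean $1$, so they are tight. Since $c_n\to0$, $F$ is entire. By analytic continuation, every subsequential limit has Laplace transform $1/F$ on $[0,\infty)$. Hence $T_b/m(b)\to S$ in law, and $S>0$ because $F(\infty)=\infty$. For $b=y\,m^{-1}(t)$ we have $t/m(b)\to y^{\theta-\alpha}$, so (6) gives the limit law of $\underline X_t/m^{-1}(t)$.

Finally, fix $N>1$ and let $J=(Nx,(N+1)x]$. Write $U(B)=\int_BW$. By (2) and (3), the mean time that $Z$ started at $z\ge0$ spends in $J$ before $\tau_0$ is $U(J)-U(J-z)$, which is at most $U(J)$. The strong Markov property at the first passage above $Nx$ therefore gives
$$\mathbb P_x\Big(\sup_{s\le\tau_0}Z_s>Nx\Big)\ge1-\frac{U(J-x)}{U(J)}\ \xrightarrow[x\to\infty]{}\ 1-\frac{N^\alpha-(N-1)^\alpha}{(N+1)^\alpha-N^\alpha}>0.$$
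The descents of $Y$ from $2^{j+1}$ to $2^j$ are independent. By the Borel–Cantelli lemma, infinitely many of them exceed $(N+1)2^j$. Thus $\limsup X_t/\underline X_t\ge(N+1)/2$ a.s., and $N$ is arbitrary. $\blacksquare$
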